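# Numerical Relativity in Spherical Polar Coordinates: Off-center Convergence with a Cartesian Time Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgarte, Montero and Müller showed by numerical experiment that reference-metric finite differencing in spherical polar coordinates can evolve off-centered configurations, with time steps of order $\Delta r\,\Delta\theta\,\Delta\varphi$. We add a linear, radially local filter to this type of discretization and prove that the fully discrete, nonlinear scheme converges with time steps of order $\Delta r$. No symmetry or weak-field assumption is made. The theorem applies to smooth solutions of strongly hyperbolic systems, including the BSSN equations in moving-puncture coordinates, with or without a perfect fluid. For differences of any even order $p\ge4$ the $L^2$ error is $O(\Delta r^{p-1}|\log\Delta r|)$, and convergence is uniform up to the origin and the axis. We also show that the rest mass can be conserved exactly without loss of accuracy at the origin.

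## I. Introduction

Spherical polar grids suit problems such as stellar collapse and accretion, but their coordinate singularities threaten numerical stability. Baumgarte, Montero and Müller [1], building on [2–4], treated the singular terms analytically by combining a reference metric with rescaled tensor components. Their off-centered black holes, stars and shocks gave strong evidence that this method needs no symmetry about the origin. Their time step, however, is set by the smallest cell, and their more accurate "full" formulation of hydrodynamics does not conserve rest mass exactly.

The method has since been extended to arbitrary differencing order and explicit Runge–Kutta integration [5]. Ji *et al.* [6] enlarged the time step with a double Fourier filter, and Gundlach, Hilditch and Martín-García [7] did so in null coordinates by truncating spherical harmonics at a radius-dependent degree. The evidence for these schemes is numerical. Hunter, Endeve and Xing [8] analyze a cell-merging filter for discontinuous Galerkin methods in one dimension.

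The stability proofs known to us that include the coordinate singularities concern linear wave equations and special summation-by-parts operators, either one multipole at a time [9, 10] or in three dimensions [11]. They rely on a symmetric hyperbolic energy. For systems that are only strongly hyperbolic, the standard analyses are linear and use Cartesian grids [12].

In this paper we prove convergence for the nonlinear equations, with ordinary stencils in $r$, $\theta$ and $\varphi$ and with $\Delta t\propto\Delta r$ (Theorem 1). We then incorporate exact conservation of rest mass (Theorem 2).

The ingredients of our filter are known. They are spherical-harmonic projection [13], a degree that grows with radius [7], and dissipation of Kreiss–Oliger type [14]. Using dissipation to absorb discretization errors goes back to Kreiss [14] (see also [15]), and controlling nonlinear terms through high accuracy goes back to Strang [16]. The new elements are an estimate of the singular truncation errors after projection, and a splitting of the error that transfers the continuum symmetrizer to the singular grid.

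Our results are analytical and require smooth solutions. They do not cover punctures, shocks or stellar surfaces.

## II. Numerical Relativity in Spherical Polar Coordinates

### A. Einstein's Field Equations

#### 1. Form of the Equations

Let $\nabla$ be the covariant derivative of the flat reference metric $\hat\gamma_{ij}$, and $\Delta$ its Laplacian. We consider tensor fields $U=(v,w)$ that obey
$$
\partial_tv=N_v(t,x,z_0),\qquad \partial_tw=N_w(t,x,z_0,z_1), \tag{1}
$$
where $z_0=(v,w,\nabla v)$ and $z_1=(\nabla w,\nabla^2v)$. The function $N=(N_v,N_w)$ is smooth, and affine in $z_1$.

Linearize about a solution, freeze the coefficients, and consider a mode with wave vector $|k|n$. The principal part acts on $(i|k|\,\delta v,\delta w)$ as $i|k|\mathsf P$, where
$$
\mathsf P=\begin{pmatrix} n_j\,\partial N_v/\partial(\nabla_jv)&\partial N_v/\partial w\\ n_jn_l\,\partial N_w/\partial(\nabla_j\nabla_lv)& n_j\,\partial N_w/\partial(\nabla_jw)\end{pmatrix}. \tag{2}
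$$
We call the system *strongly hyperbolic* along the solution if there is a smooth, symmetric, positive definite matrix $\mathsf H(t,x,n)$ for which $\mathsf{HP}$ is symmetric.

#### 2. The BSSN Equations and Gauge Conditions

We adopt the reference-metric BSSN equations, eqs. (9) of [2], with
$$v=(\alpha,\beta^i,\phi,\bar\gamma_{ij}),\qquad w=(K,\bar A_{ij},\bar\Lambda^i).$$
We write $\bar D_k\beta^k$ as $\nabla_k\beta^k$, and use the trace-free part of $\bar A_{ij}$ in the equation for $\bar\gamma_{ij}$. Neither choice affects solutions with $\bar\gamma=\hat\gamma$ and trace-free $\bar A_{ij}$. The gauge conditions are
$$
(\partial_t-\beta^j\nabla_j)\alpha=-2\alpha K,\qquad(\partial_t-\beta^j\nabla_j)\beta^i=\mu_S\bar\Lambda^i,\qquad \mu_S>0. \tag{3}
$$

This system has the form (1). It is strongly hyperbolic wherever
$$
\alpha>0\qquad\text{and}\qquad 3\alpha e^{-4\phi}\ne2\mu_S. \tag{4}
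$$
Conditions of this kind are well known [17]. We verify (4) directly, because we need a smooth symmetrizer for exactly these equations.

Use $\bar\gamma_{ij}$ to normalize $n$ and to take components, and drop the advection term, which is a multiple of the identity. Put $q=e^{-4\phi}$. Let $a,b_i,f,g_{ij}$ be $i|k|$ times the perturbations of $\alpha,\beta^i,\phi,\bar\gamma_{ij}$, and let $K,A_{ij},\Lambda_i$ be the perturbations of $w$. The traces of $g_{ij}$ and $A_{ij}$ decouple with zero speed. For the remaining variables, with a prime denoting the action of $\mathsf P$,
$$
\begin{aligned}
&a'=-2\alpha K,\qquad K'=-qa,\qquad f'=\tfrac16(b_n-\alpha K),\\
&b_i'=\mu_S\Lambda_i,\qquad \Lambda_i'=b_i+\tfrac13n_ib_n-\tfrac43\alpha Kn_i,\\
&g_{ij}'=2[n_{(i}b_{j)}]^{\rm TF}-2\alpha A_{ij},\\
&A_{ij}'=q\,[\alpha n_{(i}\Lambda_{j)}-\tfrac12\alpha g_{ij}-(2\alpha f+a)n_in_j]^{\rm TF}.
\end{aligned}
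$$
Substitution gives $(f-\Lambda_n/8)'=0$. With $\xi=2\alpha\mu_S/(3\alpha q-2\mu_S)$, each of the following pairs obeys $X'=c_1Y$ and $Y'=c_2X$.

| $X$ | $Y$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $a$ | $K$ | $-2\alpha$ | $-q$ |
| $b_\perp$ | $\Lambda_\perp$ | $\mu_S$ | $1$ |
| $b_n+\xi K$ | $\Lambda_n-\xi qa/\mu_S$ | $\mu_S$ | $4/3$ |
| $g_{nn}+\frac83f-\frac43\Lambda_n$ | $A_{nn}-\frac23K$ | $-2\alpha$ | $-\alpha q/2$ |
| $g_{n\perp}-\Lambda_\perp$ | $A_{n\perp}$ | $-2\alpha$ | $-\alpha q/2$ |
| $g^{\rm TT}$ | $A^{\rm TT}$ | $-2\alpha$ | $-\alpha q/2$ |

Under (4) this change of variables is smooth and invertible, and $c_1c_2>0$ in every row. A symmetrizer is the sum of the forms $|c_2||X|^2+|c_1||Y|^2$ and the squares of the zero-speed variables.

For $\mu_S=3/4$, condition (4) excludes $2\alpha e^{-4\phi}=1$. For $\mu_S>3/2$ it holds whenever $0<\alpha e^{-4\phi}\le1$, however strong the field.

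### B. Relativistic Hydrodynamics

A perfect fluid is included by adding the conserved variables $e^{6\phi}(D,S_i,\tau)$ of [1, 4] to $w$, and expanding the divergences of their fluxes by the chain rule. We assume a $\Gamma$-law with $1<\Gamma\le2$, and positive density and pressure.

The fluid enters the field equations undifferentiated, and the gravitational field enters the fluid equations only through $z_0$. Hence $\mathsf P$ is block diagonal. The fluid block is the symbol of the special relativistic Euler equations, which is symmetrized by the Hessian of a convex entropy [18]. The coupled system is therefore strongly hyperbolic under (4).

### C. Numerical Implementation

#### 1. Grid and Finite Differences

We use the cell-centered grid of [1, 2], with
$$r_i=(i-\tfrac12)h,\qquad h=\Delta r=R/N_r,\qquad \theta_j=(j-\tfrac12)\Delta\theta .$$
Here $\Delta\theta=\pi/N_\theta$ and $\Delta\varphi=2\pi/N_\varphi$, with $N_\varphi$ even. The ratios $N_\theta/N_r$ and $N_\varphi/N_r$ are fixed as $h\to0$.

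As in [1, 2], we express $\nabla$ and $\nabla^2$ through partial derivatives of the orthonormal spherical components, keep all geometrical factors exact, and fill ghost zones by parity. Each partial derivative is replaced by a stencil of even order $p=2m\ge4$. Mixed derivatives use products of first-derivative stencils. We call the results $\nabla_h$ and $\nabla_h^2$.

Our estimates for these operators are pointwise and use only the order of the stencils. They therefore also allow upwinded stencils of order $p$ in the advective terms.

#### 2. Outer Boundary

We supply boundary data in a buffer zone. Choose $R_1<R_2<R$, and subtract from the fields a prescribed smooth background that agrees with the desired solution for $r\ge R_1$. In the interior this background may be flat space. Equations (1) keep their form, and now $U=0$ and $N(t,x,0)=0$ for $r\ge R_1$.

We multiply $N$ by a smooth cutoff $\chi(r)$ that equals one for $r\le R_1$ and vanishes for $r\ge R_2$, and again call the product $N$. This changes neither the solution nor the symmetrizer. Outside the support of $\chi$ we interpolate $\mathsf H$ to the identity.

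#### 3. Filter and Time Step

Fix $0<\nu\le1$ with $2\nu<\min(N_\theta,N_\varphi)/N_r$. Let $P$ truncate the *Cartesian* components on shell $i$ to spherical harmonics of degree
$$
\ell\le L_i\equiv p+\lceil\nu i\rceil . \tag{5}
$$

For arbitrary grid values we compute the harmonic coefficients by Fejér quadrature, and denote the resulting truncation by $\mathcal P$. The weight of a grid point is $V=hr_i^2\omega_j\Delta\varphi$, where
$$
\omega_j=\frac2{N_\theta}\Big(1-2\sum_{1\le l\le N_\theta/2}\frac{\cos2l\theta_j}{4l^2-1}\Big).
$$
Comparison with the Fourier series of $|\sin\theta|$ gives $|\omega_j-\Delta\theta\sin\theta_j|\le2/N_\theta^2$. Hence $V$ is positive and comparable to the cell volume. For small $h$ we have $2L_i<\min(N_\theta,N_\varphi)$, so products of retained harmonics are integrated exactly. Thus $\mathcal P$ is an orthogonal projection for the norm $\|g\|_{\rm grid}^2=\sum V|g|^2$.

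Let $D_{rr}$ be the centered second difference of order $p$. Define
$$
\Delta_h=\frac1rD_{rr}\,r-\frac{\ell(\ell+1)}{r^2},\qquad F=P-\Big(-\frac{h^2}{a_0}P\Delta_hP\Big)^{m}, \tag{6}
$$
with $a_0=\pi^2+4(p+2)^2$. For each harmonic, $F$ is a banded radial stencil. We write $F_R$ for its version on the finite grid, in which $P$ also sets all values beyond $r=R$ to zero.

The discrete right-hand side $N_h$ is obtained by evaluating $N$ at the grid points with $\nabla_h$ and $\nabla_h^2$, and then applying $\mathcal P$. Starting from $u^0=\mathcal PU(0)$, each time step has two parts:

1. Advance $\dot u=N_h(t,u)$ from $u^n$ to $\tilde u^n$ by one step $\Delta t=\lambda h$ of an explicit Runge–Kutta method of order at least $p-1$.
2. Set $u^{n+1}=F_R\tilde u^n$.

As usual, the abscissae of the Runge–Kutta method are the row sums of its tableau and lie in $[0,1]$.

## III. Off-Center Convergence

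### A. Main Result

**Theorem 1.** *Let $U$ be a smooth solution of (1) on $[0,T]$ that vanishes for $r\ge R_1$, and along which the system is strongly hyperbolic. There is a $\lambda_0>0$ such that, for each Courant factor $0<\lambda\le\lambda_0$, all sufficiently small $h$, and all $t_n=n\Delta t\le T$,*
$$
\|u^n-U(t_n)\|_{\rm grid}\le C\eta,\qquad \eta\equiv h^{p-1}|\log h|, \tag{7}
$$
$$
\max|v^n-v(t_n)|\le Ch^{-1/2}\eta,\qquad \max|w^n-w(t_n)|\le Ch^{-3/2}\eta. \tag{8}
$$
*The maxima run over all grid points, and $C$ is independent of $h$ and $n$. The number $\lambda_0$ depends only on the stencils, the Runge–Kutta method, $\nu$, the grid ratios, and bounds for the coefficients in (2), for $\mathsf H^{\pm1}$, and for the $n$-derivatives of $\mathsf H$.*

For the systems of Section II, $\lambda_0$ thus depends on the solution only through the range of the undifferentiated metric, gauge and fluid variables. It does not depend on their gradients or on $T$.

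The proof uses a small parameter $\varepsilon$, which does not appear in the scheme. We distinguish three kinds of constants:

- The constants $c,c'>0$, and those implied by $\lesssim$, depend only on the quantities listed for $\lambda_0$.
- The constants $\kappa\ge1$ may also depend on $\varepsilon$.
- The constants $C$, and those implied by $O(\cdot)$, may depend on anything except $h$ and $n$.

We choose $\varepsilon$ first, then $\lambda$, and finally $h\le\varepsilon$.

Let $L(t)$ be the linearization of $N$ about $U(t)$. Measure $t$ and $x$ in a small unit $l_0$, and multiply $w$ by $l_0$. This leaves the scheme and the coefficients in (2) unchanged. It multiplies the lower-order coefficients of $L$, and all $t$- and $x$-derivatives of the coefficients of $L$ and $\mathsf H$, by positive powers of $l_0$. We may therefore assume that $R\ge1$, and that the finitely many such quantities used below are bounded by one.

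### B. Sampling on Spherical Shells

We continue the shells and the rule (5) to all $i\ge1$, and work in the Hilbert space with norm
$$\|g\|^2=h\sum_ir_i^2\|g_i\|^2_{L^2(S^2)}.$$
Let $S$ restrict a field on $\mathbb R^3$ to the shells. We write $\|\cdot\|_s$ for the $H^s(\mathbb R^3)$ norm of the Cartesian components. For a field $\Phi$, let $M_j(x)$ be the supremum of $|\nabla^j\Phi|$ over a ball about $x$, whose radius is a fixed multiple of $h$ large enough to contain the stencils.

**Lemma 1.**

(a) *We have $\|S\Phi\|\le\|\Phi\|_0+h\|\nabla\Phi\|_0$. If the Fourier transform of $\Phi$ is supported in $|k|\le1/h$, then $\|S\Phi\|=\|\Phi\|_0$.*

(b) *For $s\le p+2$ and $j\ge s$,*
$$\|(1+\ell/i)^j(1-P)S\Phi\|\lesssim h^s\|S\nabla^s\Phi\|+h^j\|S\nabla^j\Phi\|.$$

(c) *There is an extension operator $E$ with $SEg=g$ and $\|Eg\|_j\lesssim h^{-j}\|(1+\ell/i)^jg\|$.*

(d) *We have $\|M_j\|_{\rm grid}+h^{3/2}\sup M_j\lesssim\|\Phi\|_j+h^2\|\Phi\|_{j+2}$.*

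(e) *If $\Phi$ is supported in $r<R$ and $2\le s\le p+2$, then*
$$\|\mathcal P\Phi-S\Phi\|\lesssim h^s(\|\Phi\|_s+h\|\Phi\|_{s+1}).$$

*Proof.* (a) For a unit vector $\Omega$ put $y(r)=r\Phi(r\Omega)$. On the $i$th radial cell, $h^{1/2}|y(r_i)|\le\|y\|_{L^2}+h\|y'\|_{L^2}$. Also $\int|y'|^2dr=\int|\partial_r\Phi|^2r^2dr$. This gives the inequality.

If $\Phi$ is band-limited, then for almost every $\Omega$ the function $y$ belongs to $L^2(\mathbb R)$ and has exponential type at most $1/h$. The sampling theorem gives $h\sum_{i\in\mathbb Z}|y(r_i)|^2=\int_{\mathbb R}|y|^2dr$. Now integrate over $\Omega$.

(b) Let $\Phi_\ell$ be the part of $\Phi$ of degree $\ell$. A field $\Psi$ that contains only degrees at least $l\ge1$ obeys $\|\Psi\|_{L^2(S^2)}\le(r/l)\|\nabla\Psi\|_{L^2(S^2)}$ on each sphere. A Cartesian derivative lowers the degree by at most one. Iterating, we find on shell $i$
$$
(\ell/i)^j\|\Phi_\ell\|_{L^2(S^2)}\lesssim h^j\|\nabla^j\Phi_\ell\|_{L^2(S^2)}\qquad(\ell\ge j).
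$$
By rotational invariance, the $\nabla^j\Phi_\ell$ with different $\ell$ are orthogonal on each sphere. The discarded degrees satisfy $\ell\ge p+2$ and $\ell\ge\nu i$. Use the displayed bound when $\ell\ge j$, use it with $s$ in place of $j$ otherwise, and sum the squares.

(c) Take $Eg=\sum_i\psi((r-r_i)/h)\,g_i(\Omega)$, where $\psi$ is smooth, supported in $(-\frac14,\frac14)$, and $\psi(0)=1$. On the support of the $i$th term $r$ is comparable to $ih$, so each derivative costs a factor $\lesssim h^{-1}(1+\ell/i)$.

(d) Apply the Sobolev inequality on balls of radius comparable to $h$. Every cell has diameter $\lesssim h$, so the grid points in such a ball have total weight $\lesssim h^3$.

(e) With $g=(1-P)S\Phi$ we have $\mathcal P\Phi-S\Phi=\mathcal PEg-g$. Apply (d), (c), (b) and (a) in turn. ∎

### C. The Filter

Let $\Pi$ be the Fourier projection onto $|k|\le\varepsilon/h$, and let $\mathcal X$ be its range. On $\mathcal X$,
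$$
\|W\|_{s+1}\le(2\varepsilon/h)\|W\|_s. \tag{9}
$$
By Lemma 1(a), $S$ is an exact isometry on $\mathcal X$. Let $G$ be its adjoint, so that $SG$ is an orthogonal projection. Every function $e$ on the shells then splits as
$$
e=SW+\zeta,\qquad W=Ge\in\mathcal X,\qquad G\zeta=0. \tag{10}
$$
The continuum counterpart of $F$ is $F_0=1-B_0^m$, where $B_0=-h^2\Delta/a_0$.

**Lemma 2.** *We have $0\le F\le1$. For $W\in\mathcal X$ and $G\zeta=0$,*
$$
\|(FS-SF_0)W\|\lesssim h^{p+2}\|W\|_{p+2}, \tag{11}
$$
$$
\|GF\zeta\|\lesssim\varepsilon^{p+2}\|\zeta\|,\qquad \|F\zeta\|\le(1-c\varepsilon^p)\|\zeta\|. \tag{12}
$$

*Proof.* The parity condition continues $y_i=r_ig_i$ by $y_{1-i}(\Omega)=-y_i(-\Omega)$. The radial part of $\Delta_h$ is then a symmetric convolution acting on $y$.

The symbol of $-h^2D_{rr}$ at $|\vartheta|\le\pi$ is the $m$th partial sum of the positive series
$$\vartheta^2=\sum_{l\ge1}\frac{2((l-1)!)^2}{(2l)!}\Big(2\sin\frac\vartheta2\Big)^{2l}.$$
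It lies between $4\sin^2(\vartheta/2)$ and $\vartheta^2$, and differs from $\vartheta^2$ by $\lesssim\vartheta^{p+2}$. In addition, $L_i(L_i+1)h^2/r_i^2\le4(p+2)^2$. Therefore
$$B=(1-P)-(h^2/a_0)P\Delta_hP$$
satisfies $0\le B\le1$, and $F=1-B^m$.

To prove (11), write
$$
\begin{aligned}
(BS-SB_0)W={}&(1-P)SW+\frac{h^2}{a_0}\Big[(1-P)S\Delta W\\
&+P\,\tfrac1rD_{rr}\,r\,(1-P)SW-P\,\tfrac1r(D_{rr}-\partial_r^2)(rW)\Big].
\end{aligned}
$$
Lemma 1(a,b) bounds the first three terms by a multiple of $h^{p+2}\|W\|_{p+2}$. By the symbol estimate and the sampling theorem, the last term is $\lesssim h^{p+2}\|\partial_r^{p+2}(rW)\|_{L^2(dr\,d\Omega)}$. Since
$$\partial_r^{p+2}(rW)=r\,\partial_r^{p+2}W+(p+2)\,\partial_r^{p+1}W,$$
Hardy's inequality gives the same bound for it. Telescoping $B^mS-SB_0^m$ proves (11).

Because $F_0W\in\mathcal X$, we have $\langle F\zeta,SW\rangle=\langle\zeta,(FS-SF_0)W\rangle$. With (9) and (11), this proves the first bound in (12).

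For the second, put $g=P\zeta$ and $y_i=r_ig_i$. Let $\tilde y$ interpolate the $y_i$ linearly in $r$, with $\tilde y(0)=0$, and set $\Phi=\tilde y/r$. Then $S\Phi=g$. With $L^2(S^2)$ norms in the middle expression,
$$
\|\nabla\Phi\|_0^2\lesssim\frac{\|y_1\|^2}h+\sum_{i\ge1}\Big(\frac{\|y_{i+1}-y_i\|^2}h+\frac h{r_i^2}\|\nabla_{S^2}y_i\|^2\Big)\lesssim-\langle\Delta_hg,g\rangle .
$$
The last step uses the lower bound on the symbol. The monopole of $y_1$ is half that of $y_1-y_0$, and the rest of $y_1$ is controlled by the angular term.

Since $\zeta$ is orthogonal to $S\Pi\Phi$, Lemma 1(a) gives
$$
\|\zeta\|\le\|\zeta-S\Pi\Phi\|\le\|(1-P)\zeta\|+\frac{2h}\varepsilon\|\nabla\Phi\|_0\lesssim\varepsilon^{-1}\langle B\zeta,\zeta\rangle^{1/2}.
$$
Jensen's inequality for the spectral measure of $B$ now yields $\langle B^m\zeta,\zeta\rangle\ge c\varepsilon^p\|\zeta\|^2$. The claim follows from $\|F\zeta\|^2\le\langle F\zeta,\zeta\rangle$. ∎

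### D. The Singular Terms

#### 1. Truncation Errors

The truncation errors contain inverse powers of $\varpi=r\sin\theta$, which is of order $h^2$ at the innermost points. Only their projections enter the scheme, so we measure them in the norm
$$
\|f\|_*=\sup\Big\{\sum_{r\le R_2}V|f||g|\;:\;g=Pg,\ \|g\|=1\Big\}.
$$
This norm is monotone in $|f|$ and at most $\|f\|_{\rm grid}$. For $f$ supported in $r\le R_2$ it bounds $\|\mathcal Pf\|$.

**Lemma 3.** *For a smooth tensor field $\Phi$ and $j=1,2$,*
$$
\|(\nabla_h^j-\nabla^j)\Phi\|_*\lesssim h^{p+1-j}\big(\|\Phi\|_{p+1}+h^3\|\Phi\|_{p+4}+C|\log h|\sup|\Phi|\big).
$$

*Proof.* We first establish the pointwise bounds
$$
|(\nabla_h-\nabla)\Phi|\lesssim h^p\Big(\frac{M_0}\varpi+\sum_{l=1}^{p+1}M_l\Big), \tag{13}
$$
$$
|(\nabla_h^2-\nabla^2)\Phi|\lesssim h^p\Big(\frac{M_0}{\varpi^2}+\frac1\varpi\sum_{l=1}^{p+1}M_l+M_{p+2}\Big). \tag{14}
$$

The orthonormal components $f$ of $\Phi$ are smooth functions of $(r,\theta,\varphi)\in\mathbb R^3$, and the ghost zones contain their exact values. Let $s_a=(1,r,\varpi)$ be the scale factors and $\Delta_a=(h,\Delta\theta,\Delta\varphi)$ the spacings. Because the grid is cell-centered, $|s_a|$ on a stencil is bounded by a multiple of its value at the center. For the angular directions, $\Delta_a\lesssim h/R$ and $R\ge1$ give
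$$\Delta_a^pr^{l}\lesssim h^p\qquad(0\le l\le p). \tag{15}$$

The components of $\nabla\Phi$ are $s_a^{-1}\partial_af$ plus undifferentiated terms, which are evaluated exactly. The error is therefore $\lesssim s_a^{-1}\Delta_a^p\sup|\partial_a^{p+1}f|$. This derivative is $\lesssim M_{p+1}$ in the radial direction, and $\lesssim\sum_{l=0}^{p+1}s_a^lM_l$ in an angular direction. Now (15) gives (13).

The components of $\nabla^2\Phi$ consist of $(s_as_b)^{-1}\partial_a\partial_bf$, terms $s_d^{-1}\partial_df$ with coefficients $\lesssim1/\varpi$, and undifferentiated terms. The first-derivative terms contribute at most $1/\varpi$ times the bound (13). The remaining error is bounded by terms of the form
$$(s_as_b)^{-1}\Delta_a^p\sup|\partial_a^{p+1}\partial_bf|.$$

In the derivative $\partial_a^{p+1}\partial_bf$, the coefficient of $M_{p+2}$ is $\lesssim s_a^{p+1}s_b$ and that of $M_0$ is $\lesssim1$. These give the last and first terms of (14). For $1\le l\le p+1$, the coefficient of $M_l$ is as follows.

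| Directions | Coefficient of $M_l$ |
|---|---|
| $a=b=\varphi$ | $\lesssim\varpi^l$ |
| other angular $a,b$ | $\lesssim r^l$ |
| $a$ angular, $b=r$ | $\lesssim s_a^{l-1}$ |
| $a=r$, $b$ angular | $\lesssim1$ |
| $a=b=r$ | $0$ |

In each case (15) gives a contribution $\lesssim h^pM_l/\varpi$. This proves (14).

It remains to sum the weights. If $g=Pg$, the addition theorem gives
$$\sup|g_i|\lesssim(r_i/h)\|g_i\|_{L^2(S^2)}. \tag{16}$$
On shell $i$, the points with $\varpi<h$ satisfy $\sum V/\varpi\lesssim h^2$. They lie within a distance $2h$ of the two poles of the shell. Let $\bar M_i$ be the maximum of $M_l$ over these points. Their contribution to $\sum V|g|M_l/\varpi$ is
$$
\lesssim\sum_ihr_i\|g_i\|_{L^2(S^2)}\bar M_i\le h^{-1}\|g\|\Big(\sum_ih^3\bar M_i^2\Big)^{1/2}.
$$
We bound the last sum by the Sobolev inequality on balls about the poles, which have bounded overlap. For the points with $\varpi\ge h$ we use Lemma 1(d). Together these give
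$$
\|M_l/\varpi\|_*\lesssim h^{-1}(\|\Phi\|_l+h^2\|\Phi\|_{l+2}).
$$

Finally, $\sum V/\varpi^2\le Ch|\log h|$ on each shell. This implies $\|1/\varpi\|_{\rm grid}\le C|\log h|^{1/2}$. With (16) and the Cauchy–Schwarz inequality it also implies $\|1/\varpi^2\|_*\le Ch^{-1}|\log h|$. Inserting these bounds and Lemma 1(d) into (13) and (14) completes the proof. ∎

#### 2. The Nonlinear Right-Hand Side

The variables $v$ carry one more derivative than $w$. We therefore define
$$
\|W\|_{(s)}^2=\|W_v\|_{s+1}^2+\|W_w\|_s^2,\qquad \|\zeta\|_h^2=h^{-2}\|\zeta_v\|^2+\|\zeta_w\|^2.
$$
For $e$ split as in (10), we measure its size and its roughness by
$$
[e]=\|W\|_{(0)}+\|\zeta\|_h,\qquad \sigma(e)=h^p\|W\|_{(p)}+\|\zeta\|_h.
$$
By (9), $\sigma(e)\lesssim[e]\lesssim\|e\|_h$.

**Lemma 4.** *Let $U_*$ vanish for $r\ge R_1$, with $U_*-U(t)=O(h^2)$ in every $C^j$ norm. If $u=SU_*+e$ satisfies $Pu=u$ and $[e]\le h^{p-5/4}$, then*
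$$
\|N_h(t,u)-SN(t,U_*)-S\Pi L(t)W\|_h\le\kappa h^{-1}\sigma(e)+C\eta .
$$

*Proof.* Put $\sigma'=\sigma(e)+Ch\eta$ and $Z=E\zeta$, so that $u=S(U_*+W+Z)$. Since $(1-P)\zeta=-(1-P)S(U_*+W)$, Lemma 1(b,c) applies, with $s=p+1$ for $v$ and $s=p$ for $w$. It gives
$$
\|Z_v\|_j\lesssim h^{1-j}\sigma',\qquad\|Z_w\|_j\lesssim h^{-j}\sigma'. \tag{17}
$$
In particular, $W+Z$ is bounded by Lemma 1(d).

Let $\delta z_0$ and $\delta z_1$ be the finite-difference values of $z_0$ and $z_1$ for $u$, minus their exact values for $U_*$. Apply Lemma 3 to $U_*+W+Z$, and Lemma 1(d) to $Z$. Using (9) and (17), we obtain
$$
\|\delta z_0-z_0(W)\|_*\lesssim\sigma',\qquad\|\delta z_1-z_1(W)\|_*\lesssim h^{-1}\sigma'. \tag{18}
$$
The hypothesis on $[e]$ then gives
$$
\|\delta z_0\|_*+h\|\delta z_1\|_*\le Ch^{p-5/4},\qquad\max|\delta z_0|\le Ch^{p-11/4}. \tag{19}
$$
For the maximum we used Lemma 1(d), the bound (13), and $1/\varpi\le Ch^{-2}$. In particular, the arguments of $N$ remain in its domain.

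Expand $N$ about $U_*$ at each grid point, and evaluate its first derivatives at $U(t)$. Since $N_w$ is affine in $z_1$, its remainder is at most
$$C(|\delta z_0|+h^2)(|\delta z_0|+|\delta z_1|).$$
For $N_v$ the term $|\delta z_1|$ is absent. By (19), the projected remainder has $\|\cdot\|_h$ norm $O(h^{2p-5}+h^{p-1/4})$. This is $O(\eta)$ because $p\ge4$.

By (18), replacing the linear term by $LW$ costs $\lesssim h^{-1}\sigma'$. So does replacing $\mathcal P$ by $S$ on $N(t,U_*)+LW$, by Lemma 1(e) with $s=p$ for $v$ and $s=p-1$ for $w$. Finally,
$$
\|(1-\Pi)LW\|_{(0)}+\|S(1-\Pi)LW\|_h\le\kappa h^{p-1}\|W\|_{(p)}. \tag{20}
$$
This follows from Lemma 1(a), because $\|LW\|_{(p-1)}\lesssim\|W\|_{(p)}$ and $1-\Pi$ retains only $|k|>\varepsilon/h$. ∎

### E. Time Evolution

We now prove Theorem 1. Write
$$e^n=u^n-SU(t_n)=SW^n+\zeta^n .$$
Lemma 1(e) gives $\|e^0\|_h=O(h^{p+1})$. We assume inductively that $[e^j]\le h^{p-9/8}$ for $j\le n$, and show that $[e^{n+1}]\le C\eta$ with $C$ independent of $n$. For small $h$ this closes the induction.

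#### 1. The Runge–Kutta Step

Apply the Runge–Kutta formula to the continuum equations (1), starting from $U(t_n)$. By Taylor expansion, the stage values satisfy the hypothesis on $U_*$ in Lemma 4. The result $\tilde U$ equals $U(t_{n+1})+O(h^p)$ in every Sobolev norm.

Let $Y(t)$ solve the ordinary differential equation $\dot Y=\Pi L(t)Y$ in $\mathcal X$, with $Y(t_n)=W^n$. Let $\tilde W$ be its one-step Runge–Kutta approximation. By (9), $\Delta t\,\Pi L$ has norm $\lesssim\lambda$ on $\mathcal X$ in each norm $\|\cdot\|_{(s)}$ that we use. Hence, for small $\lambda$, the norms $\|Y(t)\|_{(p)}$ and $\|\tilde W\|_{(p)}$ are comparable to $\|W^n\|_{(p)}$.

As functions of the step size, $\tilde W$ and $Y$ have the same Taylor coefficients through order $p-1$. Their $p$th derivatives are sums of products of $\Pi L$ and its time derivatives. In each product, at most $p$ factors are not accompanied by a factor of the step size. Therefore
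$$
\|\tilde W-Y(t_{n+1})\|_{(0)}\lesssim\Delta t^p\|W^n\|_{(p)}. \tag{21}
$$

Now subtract the continuum stages from the discrete ones. We claim that each stage error is the sum of $\zeta^n$, the sampled stage value of the equation for $Y$, and a remainder of norm
$$\|\cdot\|_h\le\kappa\lambda\,\sigma(e^n)+Ch\eta .$$
This follows stage by stage from Lemma 4, since $\Delta t\,S\Pi LG$ has norm $\lesssim\lambda$ in $\|\cdot\|_h$. Each stage error has size at most $Ch^{p-9/8}\le h^{p-5/4}$, so the lemma remains applicable. At the end of the step,
$$
\tilde u^n=S\tilde U+S\tilde W+\zeta^n+\rho^n,\qquad\|\rho^n\|_h\le\kappa\lambda\,\sigma(e^n)+Ch\eta. \tag{22}
$$

#### 2. The Filter Step

We first show that $F_R$ may be replaced by $F$. The operator $F_R$ is a symmetric contraction that couples shells at most $m^2$ apart. It agrees with $F$ on grid functions that vanish on the outermost $m^2$ shells. Moreover,
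$$u^n=F_R^nu^0+\sum_{j<n}F_R^{n-j}(\tilde u^j-u^j),$$
where $u^0$ and the increments $\tilde u^j-u^j$ are bounded and supported in $r\le R_2$.

We use an argument of Carne [19]. The power $x^j$ is the mean of the Chebyshev polynomials $T_{|l|}(x)$, where $l$ is the position of a simple random walk after $j$ steps. Each $T_{|l|}(F_R)$ is a contraction. It reaches the outermost shells only if $|l|\ge d$, where $d\ge1/(Ch)$. This event has probability at most $2e^{-d^2/2j}$, and $j\le C/h$. Hence $(F_R-F)\tilde u^n$ is smaller than any power of $h$.

Next, $S(1-\Pi)\tilde U$ and $S(1-\Pi)U(t_{n+1})$ are also smaller than any power of $h$. Applying (11) to $\Pi\tilde U$ therefore gives
$$[FS\tilde U-SU(t_{n+1})]=O(h^p).$$

Define
$$
X_n=h^p\|W^n\|_{(p)},\qquad y_n=\|\zeta^n\|_h,\qquad \mathcal D_n=X_n+\varepsilon^py_n.
$$
We choose $\lambda_0$ so that $\kappa\lambda_0\le\varepsilon^{p+1}$ for each of the finitely many constants $\kappa$ in this proof. Then $\kappa\lambda\,\sigma(e^n)\le\varepsilon\mathcal D_n$. By (9) and (11), we also have $\|(FS-SF_0)\tilde W\|_h\lesssim\varepsilon X_n$.

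Apply $F$ to (22), and split the result with $G$ and $1-SG$. Using (12) and (21), and writing $Y=Y(t_{n+1})$, we find
$$
W^{n+1}=Y-B_0^mY+f^n,\qquad\|f^n\|_{(0)}\le c'\varepsilon\mathcal D_n+Ch\eta, \tag{23}
$$
$$
y_{n+1}\le(1-c\varepsilon^p)\,y_n+c'\varepsilon\mathcal D_n+Ch\eta. \tag{24}
$$

#### 3. Energy Estimate

Put $J=(1-\Delta)^{1/2}$ and $\mathbf W=(iJW_v,W_w)$. On $\mathbf W$, the operator $L$ is a first-order pseudodifferential operator with principal symbol $i|k|\mathsf P$. The standard symmetrizer construction [20] gives a self-adjoint operator $H(t)\ge c$ of order zero, with principal symbol $\mathsf H$, such that $\partial_tH$ and $HL+L^*H$ are bounded on $L^2$.

Define the bilinear forms
$$\mathcal E_s(W,W')={\rm Re}\,\langle HJ^s\mathbf W,J^s\mathbf W'\rangle .$$
Then $\mathcal E_s(W)\equiv\mathcal E_s(W,W)$ is comparable to $\|W\|_{(s)}^2$. Since $J^mHJ^m$ has order $p$,
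$$
|\mathcal E_m(W,W')|\lesssim\|W\|_{(p)}\|W'\|_{(0)}. \tag{25}
$$
The operator $J^mHJ^m(-\Delta)^m$ has order $2p$ and a positive definite principal symbol. Gårding's inequality therefore gives
$$
\mathcal E_m(W,(-\Delta)^mW)\ge c\|W\|_{(p)}^2-c'\mathcal E_m(W). \tag{26}
$$
The constants depend only on finitely many bounds for the symbols.

Along $\dot Y=LY-(1-\Pi)LY$, the estimates (20) and (25) yield
$$
\frac d{dt}\mathcal E_m(Y)\le c'\mathcal E_m(Y)+\kappa h^{p-1}\|Y\|_{(p)}^2, \tag{27}
$$
$$
\frac d{dt}\mathcal E_0(Y)^{1/2}\le c'\mathcal E_0(Y)^{1/2}+\kappa h^{p-1}\|Y\|_{(p)}. \tag{28}
$$
Over one step, the last term of (27) adds at most $\kappa\lambda X_n^2\le\varepsilon X_n^2$ to $h^p\mathcal E_m$.

For the jump $d^n=-B_0^mY+f^n$ in (23), we use (25), (26), and the bound $h^p\mathcal E_m(d^n)\lesssim\varepsilon^p\|d^n\|_{(0)}^2$, which follows from (9). The result is
$$
\begin{aligned}
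h^p\mathcal E_m(Y+d^n)\le{}&(1+c'h^p)\,h^p\mathcal E_m(Y)-cX_n^2\\
&+c'X_n\|f^n\|_{(0)}+c'\varepsilon^p\big(X_n+\|f^n\|_{(0)}\big)^2.
\end{aligned}
$$

For (24) we use the convexity inequality $((1-s)y+g)^2\le(1-s)y^2+g^2/s$, with $s=c\varepsilon^p$. It gives
$$
\varepsilon^py_{n+1}^2\le\varepsilon^py_n^2-c\,\varepsilon^{2p}y_n^2+c'\varepsilon^2\mathcal D_n^2+Ch^2\eta^2 .
$$

Add these inequalities and apply Young's inequality to the term $CX_nh\eta$. The quantity $Q_n=h^p\mathcal E_m(W^n)+\varepsilon^py_n^2$ then satisfies
$$
Q_{n+1}\le(1+C\Delta t)Q_n-(c-c'\varepsilon)\mathcal D_n^2+Ch^2\eta^2. \tag{29}
$$
Since $c$ and $c'$ do not depend on $\varepsilon$, we may now fix $\varepsilon\le1$ with $c'\varepsilon\le c/2$. This also fixes $\lambda_0$. Summing (29) over at most $C/h$ steps gives
$$
Q_{n+1}+\sum_{j\le n}\mathcal D_j^2\le Ch\eta^2.
$$
Hence $y_{n+1}\le C\eta$. By the Cauchy–Schwarz inequality, also $\sum_{j\le n}\mathcal D_j\le C\eta$.

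Finally, (23) and (28) give
$$
\mathcal E_0(W^{j+1})^{1/2}\le(1+C\Delta t)\,\mathcal E_0(W^j)^{1/2}+C\mathcal D_j+Ch\eta .
$$
Summing over $j$ yields $\|W^{n+1}\|_{(0)}\le C\eta$. Thus $[e^{n+1}]\le C\eta$, and the induction is complete.

At the grid points the error equals $W^n+E\zeta^n$. By (9) and (17), the $\|\cdot\|_{(j)}$ norm of this field is $O(h^{-j}\eta)$. Lemma 1(d) now gives (7) and the bound on $w$ in (8). The bound on $v$ follows from Agmon's inequality, $\sup|\Phi|^2\lesssim\|\Phi\|_1\|\Phi\|_2$. ∎

### F. Conservation of Rest Mass

The reference-metric continuity equation is $\partial_tD_*+\nabla_jf^j=0$. Here $D_*=e^{6\phi}D$, and the flux $f^j$ is a smooth function of the undifferentiated variables.

Only the monopole of this equation affects the total mass. On each shell we replace the monopole of the discrete divergence by
$$
\big(D_r+2/r\big)\langle f^r\rangle . \tag{30}
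$$
The brackets denote the quadrature mean over the shell, and $\langle f^r\rangle$ is continued as an odd function of $r$. The operator
$$D_rg_i=h^{-1}\sum_{l=1}^ma_l(g_{i+l}-g_{i-l})$$
is the centered difference of order $p$.

**Theorem 2.** *Theorem 1 remains valid with the replacement (30). Inside any ball about the origin on which $\chi=1$ and the background is constant, the mass*
$$\mathcal M_I=4\pi h\sum_{i\le I}r_i^2\langle D_*\rangle_i$$
*changes only through a numerical flux across the sphere $r=Ih$. This flux vanishes if $\langle f^r\rangle=0$ and $\langle D_*\rangle$ is constant near that sphere.*

*Proof.* For convergence it suffices to check Lemma 4 for the modified component. In the notation of its proof, put $\Phi=f(U_*)+f'(U)W$, cut off smoothly between $R_2$ and $R$. At the grid points that enter (30),
$$f(u)=\Phi+f'(U)Z+O\big((|W+Z|+h^2)|W+Z|\big).$$
The last two terms have grid norm $\lesssim\sigma'+Ch^{2p-4}+Ch^p\lesssim\sigma'$, and the operator in (30) has norm $\lesssim1/h$.

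For $\Phi$, replacing the quadrature mean by the exact mean costs $\lesssim h^{-1}\sigma'$, by Lemma 1(e) with $s=p$. Replacing $D_r$ by $\partial_r$ costs the same, by Taylor's theorem and the Sobolev estimate of Lemma 1(d). What remains is the exact monopole of $\nabla_j\Phi^j$, as Lemma 4 requires.

For conservation, write $f_i=\langle f^r\rangle_i$ and $\mathcal F_{ij}=r_i^2f_j+r_j^2f_i$. Since $D_rr^2=2r$ exactly,
$$
r_i^2\big(D_r+2/r\big)f_i=h^{-1}\sum_{l=1}^ma_l\big(\mathcal F_{i,i+l}-\mathcal F_{i-l,i}\big).
$$

The filter changes the monopole by $\Delta_hg$, where $g$ is an even function proportional to $\Delta_h^{m-1}\langle D_*\rangle$. Let $b_l/h^2$ be the coefficients of $D_{rr}$. Since $D_{rr}r=0$,
$$
r_i^2\Delta_hg_i=h^{-2}\sum_{|l|\le m}b_l\,r_ir_{i+l}\,(g_{i+l}-g_i).
$$

Both expressions consist of pairwise exchanges between shells, and both are even under $i\to1-i$. Their sums over $1\le i\le I$ are therefore half their sums over $1-I\le i\le I$. In the latter, all exchanges cancel except those across $|r|=Ih$. ∎

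## IV. Summary and Discussion

We have proved that reference-metric finite differencing, combined with the filter (5)–(6), converges for smooth solutions of the nonlinear BSSN and BSSN–Euler equations without any symmetry about the origin or the axis. With fourth-order stencils the $L^2$ error is of third order, up to a logarithm, and arbitrarily high orders are available.

With $N$ points in each direction, the number of time steps falls from $O(N^3)$ in [1] to $O(N)$. By the Courant–Friedrichs–Lewy condition, no explicit scheme with a bounded radial stencil can improve on this scaling. Even with direct Legendre transforms, the total work falls from $O(N^6)$ to $O(N^5)$.

For smooth flows, Theorem 2 also removes the choice described in [1] between accuracy at the origin and exact conservation of rest mass.

The proof does not use the constraints. It therefore applies to black holes whose interiors are filled with smooth, constraint-violating data [21], for as long as the solution stays smooth and (4) holds.

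The results have three main limitations. They assume smoothness, and positive density and pressure when a fluid is present. They take the outer boundary data as given. Finally, they establish a resolution-independent Courant limit $\lambda_0$ without computing it; its practical value would have to be determined by simulations.
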